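# All Curvature Corrections to the Cubic Interaction of Higher Spins in (A)dS Space

Claude

*Autonomous unpublished manuscript*

## Abstract

We find in closed form the main (transverse-traceless) term of the cubic interaction of massless symmetric fields in $AdS_{d+1}$, written with $AdS$ covariant derivatives. The formula holds for three arbitrary spins, every admissible number of derivatives and all orders in the cosmological constant. It follows from a general result: for fields of any spins and masses, radial reduction of a cubic term is an explicit rational change of variables in its generating function. For the minimal self-interaction of spin $s$, all corrections are generated by the polynomial $(1-e)(1+e)^{d-2}(1+e+e^2)^{2s+d-1}$, which corrects the formula of Manvelyan, Mkrtchyan and Rühl. The cubic couplings of the type A theory also take a product form. We give the trace and de Donder terms as well and prove off-shell gauge invariance.

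## Introduction

Cubic interactions of Fronsdal fields [2] in flat space were classified in light cone gauge [3] and constructed covariantly in [4, 5]. In $AdS$ space each of them acquires a tail of terms with fewer derivatives. These tails contain the minimal gravitational coupling of Fradkin and Vasiliev [6]. They are hard to compute because covariant derivatives do not commute.

One approach is to work in a flat space of one dimension more. Joung and Taronna solved the transverse-traceless Noether equations there [8], and massive and partially massless fields were included in [9]. Off-shell ambient vertices were obtained by Sleight and Taronna in de Donder gauge [10] and by Francia, Lo Monaco and Mkrtchyan [11]. In all these expressions the curvature corrections are hidden inside ambient derivatives. They were made explicit for particular spins, such as 3-3-2 in [8] and 4-0-0 in [11]. Recursion relations for this step, solved by computer in examples, are given in [10].

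A formula with $AdS$ covariant derivatives was the aim of Manvelyan, Mkrtchyan and Rühl [1], who adapted the radial reduction of [7]. They treated three equal spins with the minimal number of derivatives. Karapetyan, Manvelyan and Poghossian [12] solved the recursions left open in [1] and obtained the full pullback of the flat main term of this self-interaction. They left the other terms of the vertex for future work. Recently King, Pomfret and Mkrtchyan [13] carried out the Noether procedure directly in $AdS_3$, by computer algebra, for vertices with two and three derivatives. To our knowledge, no closed formula for the gauge invariant tails with general spins has been available.

In this article we derive such a formula, in the basis of cyclic monomials used in [1]. The idea is to evaluate a vertex on fields built from bundles of null geodesics. Ambient and $AdS$ monomials then describe the same triples of geodesics in two coordinate systems, and the curvature corrections come from the change of coordinates.

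Section 1 sets up the radial reduction. Section 2 gives the gauge invariant ambient vertices. Their existence is known, and we derive the form that we need. Section 3 extracts the spin 2 answer from the Einstein-Hilbert action for later comparison. Section 4 introduces the null geodesic representation. Section 5 contains the main results, (5.4) and (5.11). Section 6 treats the self-interaction and the type A couplings. The off-shell Noether identity and two lemmas are proved in the appendix.

## 1. Radial reduction of free HS fields and their derivatives

We realize $AdS_{d+1}$, $d\ge2$, as the hyperboloid $x^2=-1$ in flat $(d+2)$-dimensional space, and put $R=\sqrt{-X^2}$. A symmetric tensor is written as $t(x;a)=\frac1{s!}t_{\mu_1\dots\mu_s}a^{\mu_1}\cdots a^{\mu_s}$. Its *extension of degree* $\lambda$ is

$$T(X;A)=R^{\lambda}\,t(X/R;A_\parallel),\tag{1.1}$$

where $A_\parallel$ is the part of $A$ orthogonal to $X$.

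Let $H$ be the extension of degree $s-2$ of a double traceless field $h$. Let $\mathcal E$ be the extension of degree $s-1$ of its traceless gauge parameter. Define

$$D=\tfrac12\Box_AH,\qquad C=(\partial\partial_A)H-(A\partial)D,\qquad F=\Box H-(A\partial)C .\tag{1.2}$$

It is known [1, 12] that $\delta H=(A\partial)\mathcal E$ reduces to the $AdS$ gauge transformation and that $F$ is the extension of the $AdS$ Fronsdal tensor. From (1.2) we get $\delta C=\Box\mathcal E$, $\delta D=(\partial\partial_A)\mathcal E$ and $(X\partial_A)C=-2D$. The last relation gives

$$C=C_\parallel+2R^{-2}(XA)D,\tag{1.3}$$

where $C_\parallel$ is the extension of degree $s-3$ of the $AdS$ de Donder tensor.

All ambient derivatives of an extension are generated by one formula. At a point $x$ of the hyperboloid, split $\xi=\xi_0x+\xi_\parallel$ and $A=a_0x+a$. Put

$$\hat\xi=\xi_\parallel/|\xi_\parallel|,\qquad R^2=(1+\xi_0)^2-\xi_\parallel^2,\qquad \tanh\vartheta=|\xi_\parallel|/(1+\xi_0).$$

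The point $(x+\xi)/R$ lies at distance $\vartheta$ along the geodesic with initial tangent $\hat\xi$. The tangent at that point is $x\sinh\vartheta+\hat\xi\cosh\vartheta$. Projecting $A$ there and transporting it back to $x$ gives

$$e^{\xi\cdot\partial}T(x;A)=R^\lambda\big[e^{\vartheta\hat\xi\cdot\nabla}t\big]\Big(x;\;a+\big[(\cosh\vartheta-1)(a\cdot\hat\xi)-a_0\sinh\vartheta\big]\hat\xi\Big).\tag{1.4}$$

The exponential on the right generates symmetrized covariant derivatives, and the whole expression is a power series in $\xi$. This sums the expansions studied in [1, 12].

An ambient divergence of degree $\lambda$ is not a total derivative on the hyperboloid. Instead,

$$\partial_AJ^A=\nabla_\mu J^\mu-(\lambda+d+2)\,X\cdot J .\tag{1.5}$$

Now take three fields, labelled by $i$ modulo 3. The ambient and $AdS$ cyclic contractions are

$$Y_i=\partial_{A_i}\!\cdot\partial_{X_{i+1}},\quad Z_i=\partial_{A_{i+1}}\!\cdot\partial_{A_{i-1}},\qquad y_i=\partial_{a_i}\!\cdot\nabla_{i+1},\quad z_i=\partial_{a_{i+1}}\!\cdot\partial_{a_{i-1}} .$$

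They act on the product of the three fields, which we suppress. For fixed spins, a monomial is specified by the powers $Q=(Q_1,Q_2,Q_3)$ of the $Z_i$. The powers of the $Y_i$ are then

$$m_i=s_i+Q_i-|Q|,\qquad |Q|=Q_1+Q_2+Q_3 .$$

To a power series $\Phi(w)=\sum_Q\Phi_Qw^Q$ in three variables we associate the vertex

$$V_\Phi(Y,Z)=\sum_{Q:\;m_i\ge0}\Phi_Q\prod_{i=1}^3\frac{Y_i^{m_i}Z_i^{Q_i}}{m_i!}.\tag{1.6}$$

The same definition gives $V_\Psi(y,z)$ for a series $\Psi(\omega)$.

We write $\approx$ for equality modulo total derivatives and terms containing a trace or a divergence of a field. The *main term* of a vertex is its expression, in this sense, through $y_i$ and $z_i$.

## 2. Gauge invariant cubic interactions in ambient space

The transverse-traceless Noether equations of [8, 9] are

$$\mathcal G_1V\equiv\Big[Y_3\partial_{Z_2}-Y_2\partial_{Z_3}+(Y_3\partial_{Y_3}-Y_2\partial_{Y_2})\,\partial_{Y_1}\,\kappa\Big]V=0\tag{2.1}$$

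and their cyclic images. Here $\kappa=d-4+2|Q|$ on each monomial of $V$. Let $1_j$ denote a unit shift of $Q_j$. For the coefficients of (1.6), equation (2.1) reads

$$m_3\big[(Q_2+1)\Phi_{Q+1_2}+\kappa\Phi_Q\big]=m_2\big[(Q_3+1)\Phi_{Q+1_3}+\kappa\Phi_Q\big].\tag{2.2}$$

For $0\le n\le\min s_i$ define

$$\Phi_n(w)=\sum_{k\ge0}\gamma_k\sum_{|Q|=n+k}\;\prod_{i=1}^3\binom{s_i-n+Q_i}{Q_i}w_i^{Q_i},\qquad \gamma_k=\frac{(-2)^k}{k!}\Big(n+\frac d2-2\Big)_k,\tag{2.3}$$

with $(\cdot)_k$ the rising factorial.

This series solves (2.2). Indeed, $(k+1)\gamma_{k+1}=-\kappa\gamma_k$ and $s_i-n+Q_i=m_i+k$. Hence both sides of (2.2) equal $m_2m_3\gamma_{k+1}$ times the product of binomials.

The $k=0$ part of $V_{\Phi_n}$ is the flat vertex with $s_1+s_2+s_3-2n$ derivatives,

$$\frac{1}{n!}\Big(\sum_iY_iZ_i\Big)^n\prod_i\frac{Y_i^{s_i-n}}{(s_i-n)!}.\tag{2.4}$$

For $d\ge4$ the classification [3, 8] states that there is exactly one independent parity-even vertex for each such $n$. So (2.3) gives a basis.

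Let $\mathsf C_i$ and $\mathsf D_i$ denote the replacement of $H_i$ by $C_i$ and by $D_i$. Define a $3\times3$ matrix by

$$\mathcal M_{ii}=\tfrac12\mathsf C_i\partial_{Y_i},\qquad \mathcal M_{i,i+1}=\tfrac12\mathsf C_{i+1}\partial_{Y_i}+\mathsf D_{i+1}\partial_{Z_{i-1}},\qquad \mathcal M_{i,i-1}=-\tfrac12\mathsf C_{i-1}\partial_{Y_i}.$$

Appendix A proves the following statement.

*The Lagrangian*

$$\mathcal L_n=\det(1+\mathcal M)\,V_{\Phi_n}(Y,Z)\,H_1H_2H_3\big|_{X_i=x,\;A_i=0}\tag{2.5}$$

*is gauge invariant up to total derivatives and terms linear in the Fronsdal tensors. No gauge condition is imposed.*

Inserting (1.3) and (1.4) expresses every term of (2.5) through covariant derivatives of the fields, their traces and their de Donder tensors.

This does not yet give the main term. The metric factors in (1.4) create non-cyclic contractions between different fields. After partial integration and commutation of derivatives, these contribute to the cyclic monomials at every order. Sections 4 and 5 sum those contributions.

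## 3. The spin 2 self-interaction

The cubic Einstein-Hilbert Lagrangian in $AdS_{d+1}$ is given in eq. (2.10) of [1]. Take a transverse traceless field with $\Box h=-2h$, and put

$$I_1=y_1^2z_1^2,\qquad I_2=y_1y_2z_1z_2,\qquad \zeta=z_1z_2z_3,\qquad G=\sum_iy_iz_i .$$

Five terms survive. After partial integration they are

$$\begin{aligned}
2h^{\mu\nu}\nabla^\sigma h_\nu^\rho\nabla_\mu h_{\rho\sigma}&\to2I_2, & h^{\mu\nu}\nabla_\rho h_{\mu\sigma}\nabla^\sigma h_\nu^\rho&\to-I_2+(d+1)\zeta,\\
-h^{\mu\nu}\nabla_\sigma h_{\mu\rho}\nabla^\sigma h_\nu^\rho&\to-\zeta, & -\tfrac12h^{\mu\nu}\nabla_\mu h_{\rho\sigma}\nabla_\nu h^{\rho\sigma}&\to\tfrac12I_1,
\end{aligned}$$

and $-\frac{4d}3\zeta$. Since $G^2=3I_1+6I_2$ for identical fields, their sum is

$$\tfrac16\big(G^2-2d\,\zeta\big).\tag{3.1}$$

The two first-order corrections in section 4 of [1] add up to $-s(s-1)(d+3)\,\zeta\,G^{s-2}$. At $s=2$ this differs from (3.1), so the general formula of [1] needs correction.

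## 4. Cubic terms as integrals over null geodesics

In this section the signature is Lorentzian and $d\ge4$. Lemma 1 below removes both restrictions.

A null geodesic is a straight line $x+ck$ with $k^2=k\cdot x=0$. Let $f(x,k)=f(x+ck,k)$ be a smooth function with compact support on the space of such lines, with the scale of $k$ retained. As in kinetic theory [16], its moments

$$h(x;a)=\int d^{d+2}k\,\delta(k^2)\,\delta(k\cdot x)\,\frac{(k\cdot a)^s}{s!}\,f(x,k)\tag{4.1}$$

are traceless and transverse. We call these fields *beams*.

Rescaling $k$ shows that the extension of degree $s-2-\mu$ of a beam is

$$H(X;A)=R^{-d-\mu}\int d^{d+2}k\,\delta(k^2)\,\delta(k\cdot X)\,\frac{(k\cdot A)^s}{s!}\,f(X/R,k/R).\tag{4.2}$$

We keep $\mu$ arbitrary in order to cover all masses.

Take three beams concentrated near three lines through one point, with linearly independent directions. They overlap in a compact region, so cubic integrals converge. Appendix B shows that beams are sufficient for our purpose.

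**Lemma 1.** *Let $B$ be a sum of complete contractions of covariant derivatives of three symmetric tensors, with coefficients polynomial in $d$. If $\int B=0$ on all such triples of beams for every $d\ge4$, then $B\approx0$ in every dimension and signature.*

On beams, $\partial_{a_i}$ becomes $k_i$. Thus $z_i$ becomes the number $k_{i+1}\cdot k_{i-1}$, for which we use the same letter. We do the same with $Z_i$.

The operator $e^{v_1y_1}$ transports the second beam along the null vector $q_1=v_1k_1$. Its arguments become

$$x_2=x+q_1,\qquad K_2=k_2+v_1z_3\big(x+\tfrac12q_1\big),\tag{4.3}$$

and cyclically. The ambient operator $e^{u_1Y_1}$ instead shifts the point to $X_2=X+u_1k_1$ and leaves $k_2$ unchanged.

In both cases we integrate over four ambient vectors $\Xi$, namely the base point and the three $k_i$. For a nondegenerate $4\times4$ matrix $\Gamma$ put

$$d\nu_\Gamma=|\det\Gamma|^{(3-d)/2}\,\delta\big({\rm Gram}(\Xi)-\Gamma\big)\,d\Xi .$$

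Under $\Xi\to\Xi M$, $\Gamma\to M^T\Gamma M$, the three factors scale with the powers $3-d$, $-5$ and $d+2$ of $|\det M|$. Therefore

$$\Xi\mapsto\Xi M\quad\text{carries}\quad d\nu_\Gamma\quad\text{to}\quad d\nu_{M^T\Gamma M}.\tag{4.4}$$

The delta functions in (4.1) and (4.2) fix the Gram matrix in terms of $z$ or of $(u,Z)$:

- For $AdS$ monomials it is $\Gamma(z)$, with $x^2=-1$ and $k_i^2=x\cdot k_i=0$.
- For ambient monomials it is $\tilde\Gamma(u,Z)$, with $X^2=-1$, $k_i^2=0$ and $X_i\cdot k_i=0$. The last condition means $X\cdot k_2=-u_1Z_3$, and cyclically.

Introduce

$$\omega_i=v_{i+1}v_{i-1}z_i,\qquad w_i=u_{i+1}u_{i-1}Z_i,\qquad R_i^2=-X_i^2=1+2w_i,\tag{4.5}$$

$$\Omega(v,z)=\int d\nu_\Gamma\prod_if_i(x_i,K_i),\qquad \tilde\Omega(u,Z)=\int d\nu_{\tilde\Gamma}\prod_if_i(X_i/R_i,k_i/R_i).$$

We use only Taylor coefficients at $v=0$ and $u=0$. The integrals can therefore be restricted to a fixed neighbourhood of the compact support of the integrand at those values.

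The coefficient of $v^m$ in $e^{\sum v_iy_i}$ is $y^m/m!$, and $z^Q\prod v_i^{-m_i-1}=\omega^Q\prod v_i^{-s_i-1}$. Up to a common constant we obtain

$$\int V_\Psi(y,z)=\int d^3z\;{\rm Res}_v\;\Psi(\omega)\,|\det\Gamma|^{\frac{d-3}2}\,\Omega\prod_iv_i^{-s_i-1},\tag{4.6}$$

$$\int V_\Phi(Y,Z)=\int d^3Z\;{\rm Res}_u\;\Phi(w)\,|\det\tilde\Gamma|^{\frac{d-3}2}\,\tilde\Omega\prod_iu_i^{-s_i-1}R_i^{-d-\mu_i}.\tag{4.7}$$

Terms with some $m_i<0$ have no residue, in agreement with (1.6).

## 5. All order AdS corrections for arbitrary spins

Put $e_i=-\omega_i/2$, and let $E_1,E_2,E_3$ be the elementary symmetric polynomials of the $e_i$. Define

$$\Sigma_0=1+2E_1+2E_2+E_3,\qquad \Sigma_i=1+2e_i+2e_{i-1}e_i+E_3,\tag{5.1}$$

$$S=\Sigma_1\Sigma_2\Sigma_3,\qquad \Pi=(1+e_1)(1+e_2)(1+e_3),\tag{5.2}$$

$$U_i=\frac{(1+e_{i-1})\,\Sigma_i}{\Sigma_{i+1}\Sigma_{i-1}},\qquad R_i^2=1+2w_i(\omega)=\frac{\Sigma_{i+1}\Sigma_{i-1}}{\Sigma_0\,\Sigma_i}.\tag{5.3}$$

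**Reduction formula.** *Let $H_i$ be the extensions of degrees $s_i-2-\mu_i$ of three symmetric tensors. Then for every $\Phi$ we have $V_\Phi(Y,Z)\approx V_\Psi(y,z)$, where*

$$\boxed{\;\Psi(\omega)=\frac{1-E_3}{\Pi}\;S^{\frac d2-1}\,\Sigma_0^{2-\frac d2}\;\Phi\big(w(\omega)\big)\prod_{i=1}^3U_i^{-s_i}R_i^{-\mu_i}\;}\tag{5.4}$$

*No field equation is used.*

The proof is a change of variables from (4.7) to (4.6).

### Matching the geodesics

Start from the configuration (4.3), in which $q_1\cdot q_2=-2e_3$ and

$$v_2K_2=q_2-e_3q_1-2e_3x .\tag{5.5}$$

We construct an ambient configuration with the same three lines. Consider the vector

$$N=\Sigma_1\Sigma_3\,x_2-(1+e_3)\Sigma_1\,v_1K_1+e_1(1+e_2)\Sigma_3\,v_2K_2 .\tag{5.6}$$

Inserting (5.5) and expanding gives

$$N=\big(1+2E_1+4E_2+12E_3+2E_1E_3-E_3^2\big)\,x+\sum_ie_{i-1}(1+e_i)\Sigma_{i+1}\,q_i .$$

So $N$ is cyclically invariant, and the cyclic images of (5.6) hold as well. Define

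$$X=N/\sqrt{S\Sigma_0},\qquad k_i'=R_iK_i,\qquad u_i=U_iv_i,\qquad Z_i=k'_{i+1}\cdot k'_{i-1},$$

with $U_i$ and $R_i=\sqrt{S/\Sigma_0}\,/\Sigma_i$ as in (5.3). Equation (5.6) then says that

$$X+u_1k_1'=R_2\,(x_2+cK_2)\tag{5.7}$$

for some $c$, and cyclically. In particular $(X+u_1k'_1)\cdot k'_2=0$.

It remains to check that $X^2=-1$. With $b_i=e_i(1+e_{i-1})$ we have

$$\Sigma_0=\Pi+b_1+b_2+b_3,\qquad \Sigma_i=\Pi+b_i-b_{i+1}-b_{i-1}.\tag{5.8}$$

Hence $\Sigma_1\Sigma_2-\Sigma_0\Sigma_3=-4(\Pi b_3-b_1b_2)$. On the other hand, (5.5) gives

$$v_1v_2\,K_1\cdot K_2=-2\big[e_3(1+e_2)^2-e_1e_2\big].$$

Therefore

$$u_1u_2Z_3=\frac{(1+e_1)(1+e_3)}{\Sigma_0\Sigma_3}\,v_1v_2\,K_1\cdot K_2=\frac{-2(\Pi b_3-b_1b_2)}{\Sigma_0\Sigma_3}=\frac{R_3^2-1}2 .$$

Thus the $w_i$ of (4.5) and (5.3) agree. Squaring (5.7) gives $X^2-2w_2=-R_2^2$, that is, $X^2=-1$.

We have shown that $(X,k_i')=(x,k_i)M$ has Gram matrix $\tilde\Gamma(u,Z)$. The matrix $M$ depends only on $(v,z)$ and equals the identity at $v=0$. By (5.7) each $f_i$ is evaluated on the same line in both configurations. Then (4.4) gives

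$$\tilde\Omega(u,Z)=\Omega(v,z).$$

### The two determinants

By (5.7),

$$X\wedge k_1'\wedge k_2'\wedge k_3'=R_1R_2^2R_3\;x_2\wedge K_1\wedge K_2\wedge K_3 .$$

In the basis $(x,q_1,q_2,q_3)$, the vectors $x_2,v_1K_1,v_2K_2,v_3K_3$ have determinant

$$\begin{vmatrix}1&1&0&0\\-2e_2&1&0&-e_2\\-2e_3&-e_3&1&0\\-2e_1&0&-e_1&1\end{vmatrix}=\Sigma_2 .$$

It follows that

$$\det M=S/\Sigma_0^2,\qquad \det\tilde\Gamma=(\det M)^2\det\Gamma .\tag{5.9}$$

For the Jacobian of $w(\omega)$, put $\epsilon_i=b_i/\Pi$ and $r_i=\Sigma_i/\Sigma_0$. We compute it in three steps.

- Since $1+2w_3=r_1r_2/r_3$ and cyclically, $d^3w$ is a constant multiple of $d^3r$.
- By (5.8) the map $\epsilon\mapsto r$ is projective with denominator $\Sigma_0/\Pi$. So $d^3r$ is a constant multiple of $(\Pi/\Sigma_0)^4d^3\epsilon$.
- From $\epsilon_i=e_i/[(1+e_i)(1+e_{i+1})]$ we get $\det(\partial\log\epsilon/\partial\log e)=(1-E_3)/\Pi$. So $d^3\epsilon=(1-E_3)\Pi^{-3}d^3e$.

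The constant is fixed by $w=\omega+O(\omega^2)$. Thus $d^3w=(1-E_3)\,\Pi\,\Sigma_0^{-4}\,d^3\omega$.

We also have $d^3Z=d^3w/(u_1u_2u_3)^2$ at fixed $u$, and $U_1U_2U_3=\Pi/S$. Together these give

$$d^3u\,d^3Z=\frac{(1-E_3)\,S}{\Sigma_0^4}\;d^3v\,d^3z .\tag{5.10}$$

### The result

By Lemma 2 of Appendix B, the change of variables may be made inside the residue (4.7). Use (5.9), (5.10) and $R_1R_2R_3=(S/\Sigma_0^3)^{1/2}$. The integral takes the form (4.6), with

$$\Psi=\frac S\Pi\Big(\frac S{\Sigma_0^2}\Big)^{d-3}\Big(\frac{\Sigma_0^3}S\Big)^{d/2}\frac{(1-E_3)S}{\Sigma_0^4}\;\Phi\prod_iU_i^{-s_i}R_i^{-\mu_i}.$$

This is (5.4). Its Taylor coefficients are polynomial in $d$. By (1.4), so are the coefficients of $V_\Phi(Y,Z)$ expressed through covariant derivatives. Lemma 1 then completes the proof.

Now apply (5.4) to (2.5), with $\mu_i=0$. All terms containing $\mathsf C_i$ or $\mathsf D_i$ drop out of the main term. Restoring the radius $L$, we obtain the main result.

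*For arbitrary spins and $0\le n\le\min s_i$, the main term of the gauge invariant vertex with at most $s_1+s_2+s_3-2n$ derivatives is*

$$\boxed{\;\begin{gathered}\mathcal L_n^{main}=\sum_{Q:\;m_i\ge0}\frac{\Psi_{n,Q}}{L^{2(|Q|-n)}}\prod_{i=1}^3\frac{y_i^{m_i}z_i^{Q_i}}{m_i!},\\[4pt] \sum_Q\Psi_{n,Q}\,\omega^Q=\frac{1-E_3}{\Pi}\,S^{\frac d2-1}\Sigma_0^{2-\frac d2}\,\Phi_n\big(w(\omega)\big)\prod_{i=1}^3U_i^{-s_i},\end{gathered}\;}\tag{5.11}$$

*with $\Phi_n$ given by (2.3).* The de Sitter result follows from $L^2\to-L^2$.

Two low-spin cases illustrate the formulas. For spins $(1,1,0)$, (5.11) gives $y_1y_2-(d-2)z_3$. This is the on-shell form of $\frac12\phi\,F_1^{\mu\nu}F_{2\mu\nu}$ with Maxwell field strengths. For spins $(1,1,2)$ and $\mu_i=0$, (5.4) gives

$$Y_1Y_2Y_3^2\approx y_1y_2y_3^2-4y_1y_3z_1-3y_2y_3z_2+(d+5)z_1z_2 .$$

The same expression follows from (1.4) by one partial integration and one commutator.

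## 6. The self-interaction and the type A couplings

For $s_1=s_2=s_3=n=s$, the ambient vertex (2.3) is

$$V_{\Phi_s}={\rm Res}_{\tilde g}\;\tilde g^{-s-1}\,e^{\tilde g\sum_iY_iZ_i}\,\big(1+2\tilde g^2Z_1Z_2Z_3\big)^{2-s-d/2}.$$

On beams it involves only the surface $u_i=\tilde gZ_i$. We therefore restrict the change of variables of section 5 to the surface $v_i=gz_i$. There all $e_i$ equal $e=-g^2\zeta/2$.

Put $\alpha=1+e+e^2$ and $\beta=1+5e+e^2$. Then $\Sigma_i=(1+e)\alpha$ and $\Sigma_0=(1+e)\beta$, so that

$$u_i=\frac{v_i}\alpha,\qquad Z_i=\frac{\alpha^2}\beta z_i,\qquad \tilde g=\frac\beta{\alpha^3}g,\qquad w=\tilde g^2Z_1Z_2Z_3=-\frac{2e}\beta,\qquad R_i^2=\frac\alpha\beta .$$

In particular, one surface is mapped to the other.

The ratios $\tilde g/g$ and $Z_i/z_i$ depend on $e$ only. The Jacobian in logarithmic variables is therefore $d\log w/d\log e=(1-e^2)/\beta$, and

$$\frac{d\tilde g}{\tilde g}\,d^3Z=\frac{\alpha^6(1-e^2)}{\beta^4}\,\frac{dg}g\,d^3z .$$

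We repeat the last step of section 5 with one residue variable. The total factor is

$$\Big(\frac{\alpha^3}\beta\Big)^s\Big(\frac\beta\alpha\Big)^{s-2+\frac d2}\Big(\frac\beta\alpha\Big)^{\frac{3d}2}\Big(\frac{(1+e)\alpha^3}{\beta^2}\Big)^{d-3}\frac{\alpha^6(1-e^2)}{\beta^4}.$$

All powers of $\beta$ cancel. We normalize the leading term to $G^s$, as in [1].

*The main term of the minimal self-interaction of spin $s$ is*

$$\boxed{\;\begin{gathered}s!\,\mathcal L_s^{main}=\sum_{k=0}^{[s/2]}\frac{s!\,\psi_k}{(s-2k)!}\Big(-\frac{\zeta}{2L^2}\Big)^kG^{s-2k},\\[4pt] \sum_k\psi_k\,e^k=(1-e)(1+e)^{d-2}(1+e+e^2)^{2s+d-1}.\end{gathered}\;}\tag{6.1}$$

The first coefficients are $\psi_1=2(d+s-2)$ and $\psi_2=2(d+s-2)^2+s$. At $L=1$ the vertices for $s=2,3,4$ are

$$G^2-2d\,\zeta,\qquad G^3-6(d+1)\,\zeta G,\qquad G^4-12(d+2)\,\zeta G^2+12\big[(d+2)^2+2\big]\zeta^2 .$$

The first of these agrees with the Einstein-Hilbert result (3.1). In general the first correction is $-s(s-1)(d+s-2)\,\zeta G^{s-2}$, so the factor $d+3$ of [1] must be replaced by $d+s-2$.

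A second application concerns the type A theory. Sleight and Taronna [10] showed that its holographic cubic couplings are proportional to $Y_1^{s_1}Y_2^{s_2}Y_3^{s_3}$, acting on extensions of degree $2-d-s_i$. This is the case of constant $\Phi$ and $\mu_i=2s_i+d-4$.

Since $U_iR_i^2=(1+e_{i-1})/\Sigma_0$, formula (5.4) becomes

$$\Psi_A=s_1!\,s_2!\,s_3!\;\frac{(1-E_3)\,\Sigma_1\Sigma_2\Sigma_3\;\Sigma_0^{\,s_1+s_2+s_3+d-4}}{(1+e_3)^{s_1+1}(1+e_1)^{s_2+1}(1+e_2)^{s_3+1}} .\tag{6.2}$$

This gives all the lower-derivative terms of these couplings, for all spins. For example,

$$(1,1,1):\quad y_1y_2y_3-(d-1)\,G,$$

$$(2,2,0):\quad y_1^2y_2^2-2(2d-1)\,y_1y_2z_3+2d(d-2)\,z_3^2 .$$

## 7. Concluding remarks

Formula (5.11) gives every curvature correction to the main term of the massless cubic vertices. For $d\ge4$ it covers all parity-even ones. Since (5.4) holds for arbitrary degrees of homogeneity, it also converts the massive and partially massless ambient vertices of [9] to covariant derivatives.

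The trace and de Donder terms are given explicitly by (2.5), (1.3) and (1.4), but we have not reduced them to cyclic monomials. For $d=2,3$ all our formulas remain valid, although Schouten identities make some vertices dependent and can allow additional ones [13]. Those additional vertices and the parity-odd ones are not treated here.

## Appendix: Off-shell invariance and two lemmas

### A. The Noether identity

We use the Grassmann variable technique of the flat vertices [4, 14], together with the ghost-extended ambient constraints of [15]. See [11] for its earlier use in $AdS$.

Write $p_i=\partial_{X_i}$, $\bar a_i=\partial_{A_i}$ and $P=p_1+p_2+p_3$. Introduce odd variables $\eta_i,\pi_i,\rho_i$. Define an odd derivation $\mathfrak s=\sum_i\mathfrak s_i$ by

$$\mathfrak s_i\bar a_i=\eta_ip_i,\qquad \mathfrak s_i\pi_i=p_i^2,\qquad \mathfrak s_i\rho_i=p_i\cdot\bar a_i+\eta_i\pi_i,$$

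with all other variables annihilated.

For a polynomial $f$ in these variables, let $\langle f\rangle$ be its evaluation on the fields at $A_i=0$. On each leg the Grassmann monomials $1,\eta\pi,\eta\rho$ stand for $H,-C,-D$, and all others give zero. Define $\langle f\rangle_1$ in the same way, except that on the first leg only the monomial $\eta_1$ is kept, standing for $\mathcal E_1$.

The gauge transformations of section 1 give

$$\delta_{\mathcal E_1}\langle f\rangle=\langle\mathfrak s_1f\rangle_1 .\tag{A.1}$$

On the other two legs, take $\phi=\phi(p,\bar a)$. By (1.2) and $\Box_AC=0$, the expressions $\mathfrak s(\pi\phi)$, $\mathfrak s(\rho\phi)$ and $\mathfrak s(\eta\pi\rho\,\phi)$ evaluate to $\phi F$, $0$ and $\frac12\phi\,\Box_AF$. Hence $\langle(\mathfrak s_2+\mathfrak s_3)f\rangle_1$ is linear in the Fronsdal tensors.

Now put

$$\hat Y_1=Y_1+\tfrac12\eta_1(\pi_3-\pi_1-\pi_2),\qquad \hat Z_3=Z_3-\eta_1\rho_2,$$

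and cyclically, and let $\hat V=V(\hat Y,\hat Z)$.

In $\langle\hat V\rangle$, every leg that carries $\eta_i$ must also carry exactly one of $\pi_i,\rho_i$. Reordering the $\eta_i$ produces the sign of a permutation. So $\langle\hat V\rangle$ is the sum of the principal minors of $\mathcal M$ applied to $V$, which is (2.5). It remains to show that $\langle\mathfrak s\hat V\rangle_1$ is a total derivative.

Direct calculation gives

$$\mathfrak s\hat Y_1=\tfrac12\eta_1\,P\cdot(p_1+p_2-p_3),\qquad \mathfrak s\hat Z_3=\eta_2\hat Y_1-\eta_1\hat Y_2+\eta_1\,P\cdot\bar a_2 .\tag{A.2}$$

To treat the terms with $P$, introduce two kinds of even derivation. The first is $\tau_i=\bar a_i\cdot\partial_{p_i}+2\rho_i\partial_{\pi_i}$. The second, $\ell_i$, assigns the weights $1,-1,2,-2,0$ to $p_i,\bar a_i,\pi_i,\eta_i,\rho_i$.

Tangentiality, the relation $(X\partial_A)C=-2D$ and homogeneity give

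$$X\cdot\langle\bar a_if\rangle_1=-\langle\tau_if\rangle_1,\qquad X\cdot\langle p_if\rangle_1=-\langle(\ell_i+2)f\rangle_1 .$$

The operator $\sum_i\ell_i$ commutes with $\mathfrak s$. It gives weight $0$ to $\hat Y_i$ and weight $-2$ to $\hat Z_i$. So the contribution of one monomial of $V$ has degree $2|Q|-6$, and the coefficient in (1.5) is $\kappa$.

Put $\ell=\frac12(\ell_1+\ell_2-\ell_3)$, and let subscripts on $\hat V$ denote derivatives. For each monomial, inside $\langle\cdot\rangle_1$ and up to total derivatives,

$$\mathfrak s\hat V=\sum_{cyc}\eta_1\Big[\hat Y_3\hat V_{Z_2}-\hat Y_2\hat V_{Z_3}+\kappa\big(\tau_2\hat V_{Z_3}+\ell\,\hat V_{Y_1}\big)\Big].\tag{A.3}$$

Modulo $\eta_1$, the two derivations act as follows.

| | $\tau_2$ | $\ell$ |
|---|---|---|
| $\hat Y_1$ | $\hat Z_3$ | $0$ |
| $\hat Y_2$ | $-\eta_2\rho_2$ | $-\hat Y_2+\frac12\eta_2(\pi_1-\pi_2+\pi_3)$ |
| $\hat Y_3$ | $\eta_3\rho_2$ | $\hat Y_3+\frac12\eta_3(\pi_3-\pi_1+\pi_2)$ |
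| $\hat Z_1$ | $0$ | $\eta_2\rho_3$ |
| $\hat Z_2$ | $0$ | $-\eta_3\rho_1$ |
| $\hat Z_3$ | $0$ | $-\hat Z_3$ |

The summand of (A.3) is therefore

$$\eta_1(\mathcal G_1V)(\hat Y,\hat Z)+\kappa\,(\eta_1\eta_2W_3-\eta_3\eta_1W_2),$$

where

$$W_3=\tfrac12(\pi_1-\pi_2+\pi_3)\hat V_{Y_1Y_2}+\rho_3\hat V_{Y_1Z_1}-\rho_2\hat V_{Y_2Z_3}$$

and $W_2$ is its cyclic image. The $W$ terms cancel in the cyclic sum. The remaining terms vanish by (2.1).

Thus, up to a total derivative,

$$\delta_{\mathcal E_1}\mathcal L_n=-\langle(\mathfrak s_2+\mathfrak s_3)\hat V\rangle_1 .$$

The right side is linear in the Fronsdal tensors and determines the first-order deformation of the gauge transformations. The other two variations follow by cyclicity.

### B. Beams and residues

**Proof of Lemma 1.** Commuting covariant derivatives lowers their number. At the highest order, partial integration replaces $\partial_{a_i}\cdot\nabla_{i-1}$ by $-y_i$ and a divergence. It also replaces $2\nabla_1\cdot\nabla_2$ by $\Box_3-\Box_1-\Box_2$.

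By induction on the number of derivatives, $B\approx B_0$, where $B_0$ is a combination of monomials in $y_i,z_i,\Box_i$. Its coefficients are polynomial in $d$ and do not depend on the signature. It suffices to show that they vanish for $d\ge4$.

Let $B_r(y,z,\Box)$ be the part of $B_0$ with the largest number $r$ of derivatives. The integral $\int B_0$ is a distribution on triples of lines, evaluated on $f_1f_2f_3$. It is supported on the submanifold $\mathcal C$ of triples with a common point.

Products $f_1f_2f_3$ span a dense set of test functions. So this distribution vanishes near any triple with independent directions.

Evaluate it on $\chi\varphi^r$, where $\chi$ is a test function and $\varphi$ vanishes on $\mathcal C$. Only $B_r$ contributes. It appears with $\partial_{a_i}$ replaced by $k_i$, and $\nabla_i$ by the gradient $p_i$ of $\varphi$ with respect to the $i$-th point at parallel transported $k_i$.

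Every choice with $p_i\cdot k_i=0$ and $\sum_ip_i=0$ defines a covector normal to $\mathcal C$, and so occurs for some $\varphi$. Hence $B_r$ vanishes for all such $k_i,p_i$.

For $d+1\ge5$, the 15 scalar products of $k_1,k_2,k_3,p_1,p_2$ are independent. The six conditions $k_i^2=p_i\cdot k_i=0$ leave the nine variables $y_i,z_i,p_i^2$ independent. Therefore $B_r=0$, and so $B_0=0$. ∎

**Lemma 2.** *Consider top forms whose coefficient is a Laurent series in the $u_i$, with poles of bounded order and with coefficients smooth and compactly supported in $Z$. The functional $\int d^3Z\,{\rm Res}_u$ on such forms is invariant under substitutions $u_i=v_iU_i(v,z)$, $Z=Z(v,z)$ with $U_i(0,z)=1$ and $Z(0,z)=z$. This holds for any number of residue variables.*

**Proof.** The functional vanishes on exact forms, because a $u_i$ derivative has no residue and a $Z_i$ derivative integrates to zero.

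Join the substitution to the identity by the family $u_i=v_iU_i(\tau v,z)$, $Z=Z(\tau v,z)$, with $0\le\tau\le1$. Each member is formally invertible and preserves the stated class of series. By Cartan's formula, the $\tau$ derivative of the pulled back top form is exact. The functional is therefore independent of $\tau$. ∎

## References

[1] R. Manvelyan, R. Mkrtchyan and W. Rühl, "Radial reduction and cubic interaction for higher spins in (A)dS space," arXiv:1210.7227.

[2] C. Fronsdal, Phys. Rev. D **18** (1978) 3624; Phys. Rev. D **20** (1979) 848.

[3] R. R. Metsaev, "Cubic interaction vertices for massive and massless higher spin fields," hep-th/0512342.

[4] R. Manvelyan, K. Mkrtchyan and W. Rühl, "General trilinear interaction for arbitrary even higher spin gauge fields," arXiv:1003.2877; "A generating function for the cubic interactions of higher spin fields," arXiv:1009.1054.

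[5] A. Sagnotti and M. Taronna, "String lessons for higher-spin interactions," arXiv:1006.5242.

[6] E. S. Fradkin and M. A. Vasiliev, Phys. Lett. B **189** (1987) 89; M. A. Vasiliev, "Cubic vertices for symmetric higher-spin gauge fields in $(A)dS_d$," arXiv:1108.5921.

[7] T. Biswas and W. Siegel, hep-th/0203115; K. Hallowell and A. Waldron, hep-th/0505255.

[8] E. Joung and M. Taronna, "Cubic interactions of massless higher spins in (A)dS: metric-like approach," arXiv:1110.5918.

[9] E. Joung, L. Lopez and M. Taronna, arXiv:1203.6578; arXiv:1207.5520; "Generating functions of (partially-)massless higher-spin cubic interactions," arXiv:1211.5912.

[10] C. Sleight and M. Taronna, "Higher-spin interactions from CFT: the complete cubic couplings," arXiv:1603.00022; "Feynman rules for higher-spin gauge fields on $AdS_{d+1}$," arXiv:1708.08668.

[11] D. Francia, G. Lo Monaco and K. Mkrtchyan, "Cubic interactions of Maxwell-like higher spins," arXiv:1611.00292.

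[12] M. Karapetyan, R. Manvelyan and R. Poghossian, "Cubic interaction for higher spins in $AdS_{d+1}$ space in the explicit covariant form," arXiv:1908.07901.

[13] F. King, T. Pomfret and K. Mkrtchyan, "Metric-like cubic vertices for massless bosonic higher-spin fields in $AdS_3$," arXiv:2606.29625.

[14] R. R. Metsaev, "BRST-BV approach to cubic interaction vertices for massive and massless higher-spin fields," arXiv:1205.3131.

[15] G. Barnich and M. Grigoriev, "Parent form for higher spin fields on anti-de Sitter space," hep-th/0602166.

[16] J. Ehlers, "General relativity and kinetic theory," in *General Relativity and Cosmology*, ed. R. K. Sachs, Academic Press, 1971.
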